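\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Congruences and the Usefulness of Promises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean predicate $A$ is promise-useful if, with negations allowed, $\PCSP(A,B)$ is tractable for some non-trivial $B$. Austrin, H{\aa}stad and Martinsson showed that it is enough for $A$ to imply a weighted majority or a parity, and asked whether anything else makes a predicate useful. We show that every odd prime gives new useful predicates.

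We then determine, for all arities, exactly which predicates are useful for the BLP+AIP algorithm, and exactly which are useful for its singleton version combined with the basic SDP. In each case the answer is majority, parity, or one further finite condition on the affine hull of $A$ modulo an odd number. For random predicates of arity $k$, both classes have a sharp threshold at $2k$ accepted strings.

The lower bounds are unconditional but apply only to these algorithms. We do not prove that the remaining predicates are NP-hard on satisfiable instances.
\end{abstract}

\tableofcontents

\section{Introduction}

In a Constraint Satisfaction Problem (CSP) we look for an assignment that satisfies a list of local constraints. Every CSP with a fixed finite constraint language is either tractable or NP-hard, by Schaefer's theorem in the Boolean case \cite{Sch78} and by the theorems of Bulatov and Zhuk in general \cite{Bul17,Zhu20}. A Promise CSP \cite{AGH17,BBKO21} has two predicates $A\subseteq B$. The input to $\PCSP(A,B)$ is promised to be satisfiable when its constraints are read as $A$, and we only need to satisfy them when they are read as $B$. No classification of these problems is known, even for Boolean variables.

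Austrin, H{\aa}stad and Martinsson \cite{AHM26} proposed to ask first whether the promise $A$ is of any help at all. They call $A$ \emph{promise-useful} if $\PCSP(A,B)$ is tractable for some $B$ that rejects at least one string. As in their work, constraints here are applied to literals. Writing Boolean values as $\pm1$, they show that $A\subseteq\{\pm1\}^k$ is useful in two situations.
\begin{enumerate}
\item $A$ implies a \emph{weighted majority}: some non-zero $\alpha\in\R^k$ has $\ip{\alpha}{a}\ge0$ for all $a\in A$.
\item $A$ implies a \emph{parity}: for some non-empty $\beta\subseteq[k]$, the product $\prod_{i\in\beta}a_i$ is constant on $A$.
\end{enumerate}
We call $A$ \emph{degenerate} if one of these holds, and \emph{nondegenerate} otherwise. By a computer search, they found that all nondegenerate predicates of arity at most four are useless unless $\mathrm{P}=\mathrm{NP}$, as are all but 59 of those of arity five, up to equivalence.

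This leads to several questions, all raised in \cite{AHM26}. Is every useful predicate degenerate? Is this at least true of the predicates that are useful for BLP+AIP \cite{BGWZ20}, the algorithm behind all their positive results? Is BLP+AIP enough when $B$ is a single clause, the problem they call Promise-SAT? And how many strings can a random predicate accept before it stops being useful?

\subsection{Results}

The first three questions have negative answers. What is missing from the list above is linear algebra modulo odd numbers. For odd $m\ge3$, let
\[
H_m(A)=\Big\{\sum_{a\in A}c_a\,a \;:\; c_a\in\Z_m,\ \sum_{a\in A}c_a=1\Big\}\subseteq\Z_m^k
\]
be the affine hull of $A$ modulo $m$. We use it in two ways. Throughout, a map $g$ is \emph{odd} if $g(-x)=-g(x)$.

\begin{definition}\label{def:sign}
A \emph{sign rule} modulo $m$ for a nondegenerate $A$ consists of an odd map $s:\Z_m\setminus\{0\}\to\{\pm1\}$ and a string $b\in\{\pm1\}^k$, such that every $h\in H_m(A)$ has a coordinate $i$ with $h_i\ne0$ and $s(h_i)\ne b_i$.
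\end{definition}

A \emph{ranking} of a finite set is a list of all its elements without repetition. If a word $w$ over $\Z_m$ contains every residue, then $\ord(w)$ denotes the ranking of $\Z_m$ by first occurrence in $w$. Words and rankings are negated entry by entry. If $A$ is nondegenerate, every coordinate takes both values on $A$, and hence takes all $m$ values on $H_m(A)$.

\begin{definition}\label{def:rank}
A \emph{ranking rule} modulo $m$ for a nondegenerate $A$ consists of an odd map $g$ from rankings of $\Z_m$ to $\{\pm1\}$ and a string $b\in\{\pm1\}^k$, such that for every ranking $h^1,\dots,h^l$ of $H_m(A)$ there is a coordinate $i$ with
\[
g\big(\ord(h^1_ih^2_i\cdots h^l_i)\big)\ne b_i .
\]
\end{definition}

A sign rule gives a ranking rule, by applying $s$ to the first non-zero element of a ranking.

Our main theorem concerns the singleton version of BLP+AIP \cite{Zhu25}, which reruns BLP+AIP with each constraint fixed to each of its accepted strings. It is at least as strong as CLAP \cite{CZ23}, and it solves all tractable CSPs on at most seven elements \cite{Zhu25}. The algorithms are defined in Section~\ref{sec:relax}.

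\begin{theorem}\label{thm:main}
For every Boolean predicate $A$ the following are equivalent.
\begin{enumerate}
\item $A$ is useful for singleton BLP+AIP combined with the basic SDP.
\item $A$ is useful for singleton BLP+AIP.
\item $A$ is degenerate, or has a ranking rule modulo some odd number.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:blpaip}
A Boolean predicate is useful for BLP+AIP if and only if it is degenerate or has a sign rule modulo some odd number.
\end{theorem}

In both theorems it is enough to try one modulus, which can be computed from $A$, so both conditions are decidable. By contrast, it is undecidable whether BLP+AIP solves a given PCSP over a general finite domain \cite{Lar25}. Both theorems hold with or without constants in the instances.

Each of the two conditions adds new predicates, and no finite set of primes is enough.

\begin{theorem}\label{thm:examples}
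For every odd prime $p$ there are nondegenerate promise-useful predicates $A_p$ and $A'_p$ with the following properties.
\begin{enumerate}
\item $A_p$ has a ranking rule modulo $p$, but no sign rule modulo any number.
\item $A'_p$ has a sign rule modulo $p$.
\item Neither has a ranking rule modulo a number coprime to $p$.
\end{enumerate}
One can take $A_3$ to have arity $81$ and to accept $242$ strings.
\end{theorem}

Thus BLP+AIP makes $A'_p$ useful although none of the five polymorphism families of \cite{AHM26} does, and $A_p$ gives a tractable Promise-SAT problem that BLP+AIP does not solve.

For random predicates, \cite{AHM26} shows that BLP+AIP fails once $Ck$ strings are accepted, for a sufficiently large constant $C$. Our characterization gives the exact constant, and extends the statement to the stronger algorithm.

\begin{theorem}\label{thm:random}
Let $A$ consist of $\lfloor ck\rfloor$ independent uniformly random strings of length $k$, for a constant $c>0$. With probability tending to $1$ as $k\to\infty$, the predicate $A$ is useful for BLP+AIP if $c<2$, and fails all the conditions of Theorem~\ref{thm:main} if $c>2$.
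\end{theorem}

These results are not a complete complexity classification. When the conditions of Theorem~\ref{thm:main} fail, we prove that the algorithms fail, and we obtain hardness only for almost satisfiable instances (Corollary~\ref{cor:robust}).

\subsection{Overview of Techniques}

The algorithm for a sign rule solves a linear system modulo $m$ and rounds each variable separately, as in the periodic algorithms of Brakensiek and Guruswami \cite{BG19}. The algorithm for a ranking rule lists many solutions and rounds each variable according to the order in which residues first appear.

The closest earlier work is that of Nakajima, Verwimp and \v{Z}ivn\'y \cite{NVZ26}. They round each variable by the first non-zero value it receives in a sequence of solutions. They use this to give PCSPs over $\Z_p$ that are solved by a singleton algorithm and not by BLP+AIP. The rounding we use for $A_p$ is theirs, and ranking rules generalize it. Their examples are non-Boolean ternary relations. Our contributions are the Boolean examples with negations and the proof that ranking rules account for all remaining cases.

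A Boolean example must be small modulo $p$, yet have full rank over the reals and modulo $2$. We take the truth tables of functions of one linear form over $\F_p^n$. These are polynomials of low degree, so their hull modulo $p$ is a code of small dimension and large distance.

For the lower bound we give each literal two labels, a word over $\Z_m$ and a unit vector. The words supply solutions to the affine relaxation, and the vectors solve the SDP. Any assignment colours the labels. A Ramsey theorem on spheres removes the dependence of this colouring on the vectors; Brakensiek, Guruswami and Sandeep \cite{BGS23} used the same theorem for SDP gaps. The Graham--Rothschild theorem then reduces the dependence on the words to the order of first occurrences, which is where ranking rules come from.

To survive the singleton runs we sample a sparse instance of large girth, in the tradition of \cite{FV98,AD22}. After a constraint is fixed, the change to the linear program dies out with distance. The change to the affine relaxation does not die out, so we arrange that every local Boolean pattern is already one coordinate of the words.

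\subsection{Organization}

Section~\ref{sec:prelim} contains definitions and the Ramsey theorems we need. Section~\ref{sec:tract} gives the algorithms and Section~\ref{sec:examples} the new predicates. Section~\ref{sec:lower} proves the lower bounds, Section~\ref{sec:random} treats random predicates, and Section~\ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:prelim}

A predicate is a non-empty proper subset $A$ of $\{\pm1\}^k$. An instance is a list of constraints, each a $k$-tuple of literals. Whenever variables are given numbers, words or vectors, a negated literal receives the negated object. An assignment \emph{avoids} $b\in\{\pm1\}^k$ if no constraint evaluates to $b$.

Enlarging $B$ never makes $\PCSP(A,B)$ harder, so for usefulness it is enough to consider $B=\{\pm1\}^k\setminus\{b\}$ with $b\notin A$. We say that $A$ is \emph{useful for} an algorithm if, for some $b\notin A$, every instance accepted by the algorithm has an assignment avoiding $b$. All algorithms below accept the instances that are satisfiable under $A$.

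\subsection{Relaxations}\label{sec:relax}

Suppose each constraint $C$ has a list $A_C\subseteq A$ of allowed strings, initially $A_C=A$. An \emph{LP solution} gives each variable $x$ a number $y_x$ and each constraint a probability distribution $\lambda_C$ on $A_C$, such that $\sum_a\lambda_C(a)\,a$ is the vector of values of the literals of $C$. An \emph{integer solution} is defined in the same way, except that $\lambda_C$ is an integer-valued function with sum $1$. In an integer solution the literal values of each constraint are odd, and modulo $m$ they form a vector in $H_m(A)$. If constants are allowed, they are variables whose value $y_x=\pm1$ is prescribed.

\emph{BLP+AIP} \cite{BGWZ20} accepts if there are an LP solution and an integer solution such that, for every $C$, the support of the integer $\lambda_C$ lies in the support of the LP $\lambda_C$.

\emph{Singleton BLP+AIP} repeats the following step. For a constraint $C$ and a string $a\in A_C$, run BLP+AIP with $A_C$ replaced by $\{a\}$, and delete $a$ from $A_C$ if this run rejects. When no more deletions are possible, it accepts if all lists are non-empty. Both algorithms run in polynomial time, and every instance accepted by the second is accepted by the first.

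The \emph{basic SDP} asks for unit vectors $u_0$ and $u_x$, and distributions $\lambda_C$ on $A$, such that for every constraint $C=(\ell_1,\dots,\ell_k)$ we have
\[
\mathbb{E}_{\lambda_C}[a_i]=\ip{u_0}{u_{\ell_i}}\quad\text{and}\quad \mathbb{E}_{\lambda_C}[a_ia_j]=\ip{u_{\ell_i}}{u_{\ell_j}}.
\]
The combined algorithm of Theorem~\ref{thm:main} accepts if this SDP is feasible and singleton BLP+AIP accepts.

\begin{theorem}[{\cite[Section 4.6]{AHM26}}]\label{thm:AHM}
Every degenerate predicate is useful for BLP+AIP, with or without constants.
\end{theorem}

\subsection{Nondegenerate Predicates}

Let $D(A)\subseteq\Z^k$ be the lattice generated by the vectors $(a-a')/2$ with $a,a'\in A$. The integer affine combinations of $A$ form the set $a+2D(A)$, for any $a\in A$. A parity is the same thing as a non-zero homomorphism $\Z^k\to\Z_2$ that vanishes on $D(A)$.

\begin{lemma}\label{lem:basic}
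Suppose $A$ implies no weighted majority.
\begin{enumerate}
\item[(a)] For some $\varepsilon_0>0$, every point of $[-\varepsilon_0,\varepsilon_0]^k$ is the mean of a distribution with support $A$.
\item[(b)] If $\mu$ has support $A$ and mean $0$, then $\Sigma=\mathbb{E}_\mu[aa^{\mathsf T}]$ is positive definite. In particular $\rho=\max_{i\ne j}|\Sigma_{ij}|<1$.
\item[(c)] If $A$ also implies no parity, then there is an odd $m\ge3$ such that every vector of odd integers whose residue lies in $H_m(A)$ is an integer affine combination of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the separation theorem, $0$ is in the interior of the convex hull of $A$. Every interior point is the mean of a distribution with full support, which gives (a). If $\alpha^{\mathsf T}\Sigma\alpha=0$, then $\ip\alpha a=0$ on $A$ and so $\alpha=0$. This gives (b).

For (c), the lattice $D(A)$ has full rank, and its index is odd since there is no parity. Let $m\ge3$ be an odd multiple of the index, so that $m\Z^k\subseteq D(A)$. A vector $y$ as in the statement is congruent modulo $m$ to an integer affine combination $y'$ of $A$. Both vectors have odd entries, so $y-y'\in2m\Z^k\subseteq2D(A)$.
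\end{proof}

We call a number $m$ as in (c) a \emph{modulus for} $A$.

\begin{lemma}\label{lem:full}
If $A$ is nondegenerate and the odd number $m\ge3$ is coprime to the index of $D(A)$, then $A$ has no ranking rule, and hence no sign rule, modulo $m$.
\end{lemma}

\begin{proof}
In this case $H_m(A)=\Z_m^k$. Given $g$ and $b$, choose rankings $\pi_i$ with $g(\pi_i)=b_i$, which is possible as $g$ is odd. A ranking of $\Z_m^k$ that begins with the $m$ vectors $(\pi_1(j),\dots,\pi_k(j))$, $j\in[m]$, violates Definition~\ref{def:rank}.
\end{proof}

\subsection{Two Ramsey Theorems}

A surjection $[n]\to[l]$ is \emph{rigid} if the first occurrences of $1,2,\dots,l$ come in this order. Every word $w:[n]\to\Z_m$ containing all residues factors uniquely as $w=\pi\circ\tau$, with $\tau:[n]\to[m]$ rigid and $\pi=\ord(w)$.

\begin{theorem}[Graham and Rothschild \cite{GR71}]\label{thm:GR}
For all $c$ and $l\ge m$ there is an $n$ with the following property. For every $c$-colouring of the rigid surjections $[n]\to[m]$, there is a rigid surjection $\theta:[n]\to[l]$ such that all maps $\tau\circ\theta$, with $\tau:[l]\to[m]$ rigid, have the same colour.
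\end{theorem}

\begin{theorem}[Matou\v{s}ek and R\"odl \cite{MR95}]\label{thm:MR}
Let $X$ be a finite affinely independent set with circumradius less than $1$. For every $c$ there is a $d$ such that every $c$-colouring of the unit sphere in $\R^d$ contains a monochromatic congruent copy of $X$.
\end{theorem}

\section{Tractability}\label{sec:tract}

If $(s,b)$ is a sign rule then so is $(-s,-b)$, and likewise for ranking rules. We use this to normalize the rules so that they respect constants.

\begin{lemma}\label{lem:signalg}
If $A$ has a sign rule, then it is useful for BLP+AIP.
\end{lemma}

\begin{proof}
Normalize so that $s(1)=1$. Since $A\subseteq H_m(A)$, Definition~\ref{def:sign} shows that $b\notin A$. If BLP+AIP accepts, reduce its integer solution $y$ modulo $m$. Give $x$ the value $s(y_x)$ if $y_x\ne0$, and any value otherwise. As $s$ is odd, the same formula holds for negated literals. Every constraint has its residues in $H_m(A)$, so it does not evaluate to $b$.
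\end{proof}

\begin{lemma}\label{lem:rankalg}
If $A$ has a ranking rule, then it is useful for singleton BLP+AIP. Moreover, the assignment avoiding $b$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $H=H_m(A)$, and let $\pi_0=(1,-1,-3,\dots)$ be the ranking that lists $1-2j$ for $j=0,\dots,m-1$. Normalize so that $g(\pi_0)=1$.

For $a\in A$ define a sequence $E(a)$ of elements of $H$ as follows. For each $a'\in A$ in turn, list $a+j(a'-a)$ for $j=0,\dots,m-1$. Then list all of $H$. The $i$th coordinate of this sequence equals $a_i$ until we reach an $a'$ with $a'_i\ne a_i$, and then runs through the values $a_i(1-2j)$. So its order of first occurrences is $a_i\pi_0$, on which $g$ takes the value $a_i$.

Deleting repeated elements from a sequence of vectors changes no order of first occurrences. Hence Definition~\ref{def:rank} applies to every sequence of elements of $H$ that contains them all. Applying it to $E(a)$ shows that $a\ne b$, so $b\notin A$.

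Now suppose the algorithm accepts, and consider the final lists. If a string in $A_C$ gives $x$ the value $v$, then the run with that string fixed has $y_x=v$ in both its solutions. Its LP solution shows that every other occurrence of $x$ also receives the value $v$ from some surviving string. There are therefore two kinds of variables.
\begin{itemize}
\item A \emph{fixed} variable receives the same value $v$ from all surviving strings. It has $y_x=v$ in the integer solution of every run.
\item A \emph{free} variable has one run with integer solution $y^+$ and another with integer solution $y^-$, where $y^+_x=1$ and $y^-_x=-1$.
\end{itemize}
For each free variable, write down the $m$ assignments $y^++j(y^--y^+)$ modulo $m$, for $j=0,\dots,m-1$. Each of them puts every constraint in $H$ and gives the fixed variables their values. Concatenating all these assignments gives each variable $x$ a word $w_x$, and the word of a free variable contains every residue. Assign $g(\ord(w_x))$ to each free variable, and keep the values of the fixed variables. As $g$ is odd, the same description applies to literals.

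Consider a constraint $C$ and choose $a\in A_C$. The assignments we wrote down give a sequence of vectors in $H$, one entry for each literal of $C$. Append $E(a)$ to this sequence. If the $i$th literal is free, its order of first occurrences is unchanged. If it is fixed, then its word is constant with value $a_i$, so its order of first occurrences is now $a_i\pi_0$. In both cases $g$ returns the value we assigned to the literal. By Definition~\ref{def:rank}, $C$ does not evaluate to $b$.
\end{proof}

\section{New Useful Predicates}\label{sec:examples}

In this section we prove Theorem~\ref{thm:examples}. Fix an odd prime $p$ and an integer $n\ge2$. The coordinates of $A_p$ are the points of $\F_p^n$, and
\[
A_p=\{\,\varphi\circ\ell \;:\; \ell:\F_p^n\to\F_p\text{ linear},\ \varphi:\F_p\to\{\pm1\}\,\}.
\]
The predicate $A'_p$ has $r=2p+1$ blocks of such coordinates:
\[
A'_p=\Big\{(q_1,\dots,q_r)\in A_p^{\,r} \;:\; \sum_{y=1}^r q_y(0)\equiv1\pmod p\Big\}.
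\]
The sum in this definition can take the integer values $1-2p$, $1$ and $1+2p$.

\begin{lemma}\label{lem:nondeg}
The lattices $D(A_p)$ and $D(A'_p)$ have index a power of $p$, and both predicates are nondegenerate.
\end{lemma}

\begin{proof}
Changing $\varphi$ at the point $1$ shows that the indicator vector $\mathbf 1_{\ell=1}$ lies in $D(A_p)$, for every linear $\ell$. For $u\ne0$ we have
\[
\sum_{\ell:\,\ell(u)=1}\mathbf 1_{\ell=1}\;-\sum_{\ell:\,\ell(u)=0}\mathbf 1_{\ell=1}\;=\;p^{n-1}e_u .
\]
Indeed, the two sums are $p^{n-1}$ and $0$ at $u$, both vanish at the other multiples of $u$, and both equal $p^{n-2}$ elsewhere. The two constant strings show that the all-ones vector is in $D(A_p)$, so $p^{n-1}e_0\in D(A_p)$ as well.

Changing $\varphi$ at $1$ does not affect the coordinate $0$. So the same identity gives $p^{n-1}e_{(y,u)}\in D(A'_p)$ for every block $y$ and every $u\ne0$. Now project $D(A'_p)$ to the $r$ coordinates $(y,0)$. The image contains every $e_y-e_{y'}$, by swapping two opposite values in a string with sum $1$. It also contains a vector with sum $p$, by comparing strings with sums $1+2p$ and $1$. Hence it contains $pe_y$, and so $p^ne_{(y,0)}\in D(A'_p)$. Both indices are therefore powers of $p$, and neither predicate implies a parity.

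Each predicate carries a distribution with full support and mean $0$. For $A_p=-A_p$ the uniform distribution will do. For $A'_p$, first draw $(q_y(0))_y$ from a permutation-invariant distribution that gives the three possible sums positive probabilities and has expected sum $0$. Then draw each $\ell_y$ and each $\varphi_y$ uniformly, subject to $\varphi_y(0)=q_y(0)$.

A linear form that is non-negative on the support of a distribution with mean $0$ vanishes on that support. As the lattices have full rank, such a form is zero. So there is no weighted majority.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $\mathcal P$ be the space of polynomial functions $\F_p^n\to\F_p$ of degree at most $p-1$. Its dimension is $d=\binom{n+p-1}{p-1}$. By the Schwartz--Zippel lemma, each of its non-zero members is non-zero at no fewer than $p^{n-1}$ points. Every function on $\F_p$ has degree at most $p-1$, so
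\[
H_p(A_p)\subseteq\mathcal P\qquad\text{and}\qquad H_p(A'_p)\subseteq\mathcal P^r\setminus\{0\}.
\]

Fix any odd $s:\F_p\setminus\{0\}\to\{\pm1\}$ and choose $b$ uniformly at random. A given non-zero vector $h$ in $\mathcal P$ or $\mathcal P^r$ satisfies $s(h_i)=b_i$ on its whole support with probability at most $2^{-p^{n-1}}$. For large $n$ we have $p^{rd}<2^{p^{n-1}}$. So for each of the two predicates there is a $b$ such that every non-zero $h$ in its hull has a coordinate with $h_i\ne0$ and $s(h_i)\ne b_i$.

For $A'_p$ this is a sign rule. For $A_p$, let $g$ apply $s$ to the first non-zero element of a ranking. Given a ranking of $H_p(A_p)$, let $h$ be its first non-zero vector. Then $g$ returns $s(h_i)$ on every coordinate in the support of $h$, and so $(g,b)$ is a ranking rule. Both predicates are useful by Lemmas~\ref{lem:signalg} and~\ref{lem:rankalg}.

As $A_p=-A_p$, the vector $\frac12a+\frac12(-a)=0$ lies in $H_m(A_p)$ for every odd $m$. So $A_p$ has no sign rule. The third claim follows from Lemmas~\ref{lem:full} and~\ref{lem:nondeg}.

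For $A_3$ the union bound only needs $3^d<2^{3^{n-1}}$. With $n=4$ this reads $3^{15}<2^{27}$, which is true. The accepted strings are then the two constants, the indicators of the $120$ affine hyperplanes of $\F_3^4$, and their complements.
\end{proof}

\section{Limits of the Relaxations}\label{sec:lower}

Until Section~\ref{sec:robust}, $A$ is nondegenerate, $m$ is a modulus for $A$, and $H=H_m(A)$. We fix $\varepsilon_0$, $\mu$, $\Sigma$ and $\rho$ as in Lemma~\ref{lem:basic}. The instances we construct contain no constants and have no repeated variable in any constraint.

\subsection{BLP+AIP}

\begin{proof}[Proof of Theorem~\ref{thm:blpaip}]
One direction is Theorem~\ref{thm:AHM} together with Lemma~\ref{lem:signalg}. For the other, suppose that $A$ is nondegenerate and useful for BLP+AIP, with forbidden string $b$. We find a sign rule modulo $m$.

For each $z\in\{0,1,\dots,(m-1)/2\}$ create $2k-1$ variables with label $z\in\Z_m$. Impose a constraint on every $k$-tuple of literals, on distinct variables, whose labels form a vector in $H$. Setting all $y_x=0$ and all $\lambda_C=\mu$ gives an LP solution with full support. Replacing each label by an odd integer congruent to it gives an integer solution, by Lemma~\ref{lem:basic}(c). So BLP+AIP accepts, and some assignment avoids $b$.

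For each $z$, at least $k$ of the variables with label $z$ have the same value. For $z\ne0$ call this value $s(z)$, and put $s(-z)=-s(z)$. Suppose some $h\in H$ had $s(h_i)=b_i$ whenever $h_i\ne0$. Then we could choose literals on distinct variables with labels $h_i$ and values $b_i$, since both literals of a variable with label $0$ have label $0$. These would form a constraint that evaluates to $b$. So $(s,b)$ is a sign rule.
\end{proof}

\subsection{Colourings of Words and Vectors}

We now assume that $A$ has no ranking rule modulo $m$, and fix an arbitrary $b\in\{\pm1\}^k$. Given words $w_1,\dots,w_k\in\Z_m^n$, their \emph{columns} are the $n$ vectors $(w_1(j),\dots,w_k(j))$. The tuple of words is \emph{complete} if the set of its columns is exactly $H$.

\begin{lemma}\label{lem:words}
There is an $n$ such that for every odd $\chi:\Z_m^n\setminus\{0\}\to\{\pm1\}$, some complete tuple has $\chi(w_i)=b_i$ for all $i$.
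\end{lemma}

\begin{proof}
Take $n$ from Theorem~\ref{thm:GR} with $l=|H|$ and $c=2^{m!}$. Colour a rigid surjection $\tau:[n]\to[m]$ by the function $\pi\mapsto\chi(\pi\circ\tau)$ on rankings of $\Z_m$. We obtain a rigid $\theta:[n]\to[l]$ and a function $g$ on rankings such that
\[
\chi(v\circ\theta)=g(\ord(v))
\]
for every word $v\in\Z_m^l$ that contains all residues. Since $\chi$ is odd, so is $g$.

As $(g,b)$ is not a ranking rule, there is a ranking $h^1,\dots,h^l$ of $H$ such that the words $v_i=h^1_i\cdots h^l_i$ satisfy $g(\ord(v_i))=b_i$ for all $i$. Take $w_i=v_i\circ\theta$. The $j$th column is $h^{\theta(j)}$, so the tuple is complete.
\end{proof}

For a set $P$ of unit vectors, let $\T(P)$ be the set of tuples in $P^k$ with Gram matrix $\Sigma$. The next lemma uses only that $\Sigma$ is positive definite with unit diagonal.

\begin{lemma}\label{lem:sphere}
For every $c$ there is a finite set $P=-P$ of unit vectors with the following property. Every $c$-colouring of $P$ has a colour such that, for each $\sigma\in\{\pm1\}^k$, some $(p_1,\dots,p_k)\in\T(P)$ has all of $\sigma_1p_1,\dots,\sigma_kp_k$ in that colour.
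\end{lemma}

\begin{proof}
Form the block diagonal matrix with one block $(\sigma_i\sigma_j\Sigma_{ij})_{i,j}$ for each $\sigma$. It is positive definite, so it is the Gram matrix of a linearly independent set $X$ of unit vectors. The affine hull of $X$ misses the origin, so $X$ has circumradius less than $1$.

By Theorem~\ref{thm:MR} and compactness, there is a finite set $P$ of unit vectors in which every $c$-colouring has a monochromatic copy of $X$. We may close $P$ under negation. Congruent sets of unit vectors have the same Gram matrix. So if $q_1,\dots,q_k$ is the block of the copy that belongs to $\sigma$, we can take $p_i=\sigma_iq_i$.
\end{proof}

Take $n$ from Lemma~\ref{lem:words}, take $P$ from Lemma~\ref{lem:sphere} with $c=2^{m^n}$, and write $\T=\T(P)$. For $t\ge1$, let $\mathcal D_t$ be the following distribution on $k$-tuples $((w_i,p_i))_i$ of elements of $\Z_m^t\times P$. The $t$ columns of $w_1,\dots,w_k$ are independent and uniform in $H$, and $(p_1,\dots,p_k)$ is independent of them and uniform in $\T$.

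\begin{lemma}\label{lem:density}
Let $\delta=|H|^{-n}|\T|^{-2}$. For every $t$ and every odd $\chi:\Z_m^t\times P\to\{\pm1\}$, a tuple drawn from $\mathcal D_t$ has $\chi(w_i,p_i)=b_i$ for all $i$ with probability at least $\delta$.
\end{lemma}

\begin{proof}
We first show that for every odd $\psi:\Z_m^n\times P\to\{\pm1\}$ there are a complete tuple $(w_i)$ and a tuple $(p_i)\in\T$ with $\psi(w_i,p_i)=b_i$ for all $i$.

Colour $p\in P$ by the function $\psi(\cdot,p)$, and let $\gamma:\Z_m^n\to\{\pm1\}$ be the colour given by Lemma~\ref{lem:sphere}. For each $\sigma$ there is then a tuple in $\T$ with
\begin{equation}\label{eq:twist}
\psi(w,p_i)=\sigma_i\,\gamma(\sigma_iw)\qquad\text{for all $w$ and $i$.}
\end{equation}
The function $\gamma$ need not be odd. Choose one word $w$ from each pair $\{w,-w\}$ of non-zero words, and put $\tilde\gamma(w)=\gamma(w)$ and $\tilde\gamma(-w)=-\gamma(w)$. Then $\tilde\gamma$ is odd, and every non-zero $w$ has $\tilde\gamma(w)=\sigma\gamma(\sigma w)$ for some sign $\sigma$. Lemma~\ref{lem:words} gives a complete tuple with $\tilde\gamma(w_i)=b_i$. Choose $\sigma_i$ with $\tilde\gamma(w_i)=\sigma_i\gamma(\sigma_iw_i)$ and apply \eqref{eq:twist}. This proves the claim.

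Now let $\phi:\Z_m^n\to\Z_m^t$ be a random linear map, whose $t$ rows are independent and uniform among the vectors with sum $1$. For each $\phi$, the function $\psi(w,p)=\chi(\phi(w),p)$ is odd, so the claim applies to it. There are at most $|H|^n|\T|$ possible outcomes of the claim. Hence one fixed choice of $(w_i)$ and $(p_i)$ satisfies $\chi(\phi(w_i),p_i)=b_i$ for all $i$ with probability at least $|H|^{-n}|\T|^{-1}$.

Each column of $(\phi(w_i))_i$ is a random affine combination of the columns of $(w_i)_i$. As that tuple is complete, these combinations are independent and uniform in $H$. Finally, $\mathcal D_t$ chooses the fixed tuple $(p_i)$ with probability $1/|\T|$.
\end{proof}

\subsection{A Sparse Instance}

The \emph{incidence graph} of an instance is the bipartite multigraph on variables and constraints with one edge for each occurrence. Two constraints are \emph{neighbours} if they share a variable.

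\begin{lemma}\label{lem:instance}
For every $r\ge1$ there are an integer $t$ and an instance whose variables have labels $(w_x,p_x)\in\Z_m^t\times P$, such that the following hold.
\begin{enumerate}
\item[(a)] No assignment avoids $b$.
\item[(b)] In every constraint, the words of the literals have their columns in $H$, and the vectors have Gram matrix $\Sigma$.
\item[(c)] The incidence graph has no cycle of length at most $4r+4$.
\item[(d)] Let $C$ be a constraint. For every Boolean assignment to the variables of $C$ and its neighbours that puts all these constraints in $A$, there is a $j\in[t]$ such that $x\mapsto w_x(j)$ agrees with that assignment modulo $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the parameters in the order $\Delta$, $L$, $t$, $N$, with $N$ odd. The literals are the triples $(w,p,z)\in\Z_m^t\times P\times[N]$, and the negation of $(w,p,z)$ is $(-w,-p,z)$. There are $V=m^t|P|N/2$ variables. Sample $M=\Delta V$ constraints independently, each by drawing a tuple from $\mathcal D_t$ and adding independent uniform indices $z_1,\dots,z_k$. Then (b) holds.

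\emph{Every assignment fails often.} Given an assignment, let $\chi(w,p)$ be its majority value on the literals $(w,p,z)$. This function is odd. By Lemma~\ref{lem:density}, a sampled constraint evaluates to $b$ with probability at least $\delta'=2^{-k}\delta$. Let $\Delta=\lceil16/\delta'\rceil$. By the Chernoff bound and a union bound, except with probability
\[
2^Ve^{-\delta'M/8}\le(2/e^2)^V<1/2,
\]
every assignment gives the value $b$ to at least $\delta'M/2$ constraints.

We now delete three kinds of constraints. For each kind, the expected number deleted will be at most $\delta'M/16$.

\emph{Large degree.} Each word in a tuple from $\mathcal D_t$ is uniform in $\Z_m^t$, since each coordinate projection of $H$ is a surjective affine map. So a given position of a sampled constraint holds a given variable with probability at most $2/(m^tN)=|P|/V$. The expected number of neighbours of a constraint is thus at most $k^2|P|\Delta$. Let $L=\lceil16k^2|P|\Delta/\delta'\rceil$, and delete every constraint with more than $L$ neighbours.

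\emph{Missing patterns.} A \emph{star} consists of distinct sampled constraints $C_0,\dots,C_l$ with $0\le l\le L$, together with positions $i_e,i'_e$ and a sign $\sigma_e$ for each $e\in[l]$. We require that the literal in position $i'_e$ of $C_e$ is $\sigma_e$ times the literal in position $i_e$ of $C_0$. A \emph{pattern} for the star is a sequence $a^0,\dots,a^l\in A$ with $a^e_{i'_e}=\sigma_ea^0_{i_e}$ for all $e\in[l]$. The star is \emph{deficient} if some pattern is not the sequence of $j$th columns of $C_0,\dots,C_l$ for any $j\in[t]$.

Fix the indices of the constraints, the positions and the signs. They form a star with probability at most $(|P|/V)^l$. The condition that this places on the words is a conjunction of conditions on the separate coordinates $j\in[t]$, and the words are independent of the vectors and indices. So the coordinates remain independent after conditioning, and each shows a given pattern with probability at least $|H|^{-L-1}$. The expected number of deficient stars is therefore at most
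\[
M\sum_{l=0}^L\big(2k^2|P|\Delta\big)^l\,|A|^{l+1}\,\big(1-|H|^{-L-1}\big)^t .
\]
For large $t$ this is at most $\delta'M/16$, whatever the value of $N$. Delete the centre $C_0$ of every deficient star.

\emph{Short cycles.} A cycle through $l$ constraints requires $l$ coincidences between disjoint pairs of indices $z_i$. So the expected number of such cycles is at most $(Mk^2/N)^l$, which does not depend on $N$. For large $N$, the expected number of cycles of length at most $4r+4$ is thus at most $\delta'M/16$. Delete one constraint from each.

By Markov's inequality, with probability at least $1/2$ we delete at most $3\delta'M/8$ constraints. Hence some outcome satisfies both (a) and (c). In that outcome, each remaining constraint has at most $L$ neighbours, and each neighbour meets it in one position. Together they form a star that is not deficient, which gives (d).
\end{proof}

\subsection{The Instance Is Accepted}

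\begin{lemma}\label{lem:accept}
If $\rho^r\le\varepsilon_0$, then the instance of Lemma~\ref{lem:instance} has a feasible basic SDP and is accepted by singleton BLP+AIP.
\end{lemma}

\begin{proof}
For the SDP, take $u_x=p_x$, let $u_0$ be orthogonal to $P$, and let every $\lambda_C$ be $\mu$.

Now fix a constraint $C$ and a string $a\in A$. We show that BLP+AIP accepts when $A_C=\{a\}$ and all other lists equal $A$. It follows that no string is ever deleted.

\emph{The LP solution.} Say that a constraint has \emph{depth} $d$ if it is at distance $2d$ from $C$ in the incidence graph. By (c), the constraints of depth at most $r$ and their variables form a tree rooted at $C$. Let $\lambda_C$ be the point mass at $a$, and work outwards.

Consider a constraint $C'$ of depth between $1$ and $r$. Suppose that its parent variable is in position $i$, and that the literal there has already received the value $y\in[-1,1]$. Put
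\[
\lambda_{C'}(a')=\mu(a')\,(1+ya'_i).
\]
This is a probability distribution. Its mean is $y$ in position $i$ and $y\Sigma_{ij}$ in position $j\ne i$. We use these means as the values of the other literals of $C'$. By induction, the variables first reached at depth $d$ have values of absolute value at most $\rho^d$.

Give all remaining variables the value $0$. In a constraint of depth greater than $r$, including one not connected to $C$, all values have absolute value at most $\rho^r\le\varepsilon_0$. Lemma~\ref{lem:basic}(a) supplies a distribution with support $A$ and these means.

At depth $1$ the support consists of all strings of $A$ that agree with $a$ on the shared variable. At every larger depth the support is all of $A$, since $\rho<1$.

\emph{The integer solution.} For each neighbour of $C$, choose a string of $A$ that agrees with $a$ on the shared variable. By (c), these strings and $a$ define a Boolean assignment to the variables involved. Take $j$ as in (d). Give these variables their Boolean values, and give every other variable $x$ an odd integer congruent to $w_x(j)$.

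On $C$ and its neighbours we use point masses, which lie in the LP supports. Every other constraint has odd values whose residues form its $j$th column, and this column lies in $H$. By Lemma~\ref{lem:basic}(c) these values are an integer affine combination of $A$. The LP support of such a constraint is all of $A$, so BLP+AIP accepts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The third condition implies the second by Theorem~\ref{thm:AHM} and Lemma~\ref{lem:rankalg}. The second implies the first, since the combined algorithm accepts fewer instances.

If the third condition fails, then $A$ is nondegenerate and has no ranking rule modulo its modulus $m$. For every $b$, Lemmas~\ref{lem:instance} and~\ref{lem:accept} give an instance that the combined algorithm accepts and in which no assignment avoids $b$. So the first condition fails.
\end{proof}

\subsection{Almost Satisfiable Instances}\label{sec:robust}

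Parities and congruences stop helping if a small fraction of the constraints may break the promise. This follows quickly from the work of Brakensiek, Guruswami and Sandeep \cite{BGS23}, and we record it for comparison.

Building on Raghavendra \cite{Rag08}, they prove the following under the Unique Games Conjecture, a proof of which was recently announced \cite{OAI26}. Suppose some instance of $\PCSP(A,B)$ has a feasible basic SDP but is not satisfiable under $B$. Then there is a $\delta>0$ such that, for every $\varepsilon>0$, it is NP-hard to distinguish instances that are $(1-\varepsilon)$-satisfiable under $A$ from instances that are not $(1-\delta)$-satisfiable under $B$.

\begin{corollary}\label{cor:robust}
Assume the Unique Games Conjecture. If $A$ implies no weighted majority, then this gap problem is NP-hard for every non-trivial $B\supseteq A$.
\end{corollary}

\begin{proof}
Fix $b\notin B$, and take $P$ from Lemma~\ref{lem:sphere} with $c=2$. Let the literals be the elements of $P$ and the constraints be the tuples in $\T(P)$. The SDP is feasible as in Lemma~\ref{lem:accept}. Given an assignment, let $v\in\{\pm1\}$ be the colour from Lemma~\ref{lem:sphere}. The tuple for $\sigma=vb$ evaluates to $b$.
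\end{proof}

Conversely, a weighted majority gives majority polymorphisms for a suitable $B$ \cite{AHM26}, and these give an algorithm that tolerates errors \cite{BGS23}.

\section{Random Predicates}\label{sec:random}

Let $A=\{a^1,\dots,a^s\}$ consist of $s=\lfloor ck\rfloor$ independent uniformly random strings. We treat the lattice and the weighted majorities separately, and then deduce Theorem~\ref{thm:random}.

\begin{lemma}\label{lem:randlattice}
If $c>2$, then $D(A)=\Z^k$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Condition on $a^1$. After changing the signs of some coordinates, the vectors $(a^j-a^1)/2$ for $j\ge2$ are independent and uniform in $\{0,1\}^k$.

Over any field, a subspace of codimension $j$ contains at most a $2^{-j}$ fraction of $\{0,1\}^k$ \cite{Odl88}. Add the vectors one at a time. The number that fail to enlarge the span while it has codimension $j$ is dominated by a geometric variable $X_j$ with $\Pr[X_j\ge i]=2^{-ij}$, and we may take these variables independent. The product $\prod_{j\ge1}\mathbb{E}[(3/2)^{X_j}]$ is finite. So $k+u$ vectors fail to span the whole space with probability $O((2/3)^u)$, uniformly in the field.

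Choose $u=\Omega(k)$ with $2(k+u)<s$. With high probability the first $k+u$ vectors span $\mathbb{Q}^k$. They then have a non-zero $k\times k$ minor, which is at most $k!$ in absolute value and so has at most $k\log_2k$ prime factors. The index of $D(A)$ divides this minor. By a union bound, the next $k+u$ vectors span $\F_q^k$ for each of these primes $q$, with high probability. The index is then $1$.
\end{proof}

The constant $2$ in the next lemma is classical for points in general position \cite{Wen62}, and F\"uredi \cite{Fur86} obtained it for the event that the convex hull of random vertices of the cube contains the origin. We need the origin to lie in the interior, so we include a proof.

\begin{lemma}\label{lem:randmaj}
The probability that $A$ implies a weighted majority tends to $1$ if $c<2$, and to $0$ if $c>2$.
\end{lemma}

\begin{proof}
Let $W=2^{-(s-1)}\sum_{i<k}\binom{s-1}{i}$. Then $W\to1$ if $c<2$, and $W\le e^{-\Omega(k)}$ if $c>2$. Given $s$ vectors in $\R^k$, multiply them by independent random signs. The probability that the results lie in an open half-space through the origin is at most $W$, with equality for vectors in general position \cite{Wen62}. Our distribution is invariant under such sign changes.

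Let $c<2$. Approximate the strings by vectors in general position and pass to a limit. This shows that at least a fraction $W$ of the sign changes put the strings in a closed half-space through the origin, as required.

Let $c>2$. By Lemma~\ref{lem:randlattice} we may assume that the strings span $\R^k$. If there is a weighted majority, the cone of all of them has an extreme ray $\alpha$, which is orthogonal to $k-1$ linearly independent strings. We fix a small constant $\eta>0$, then a large constant $\omega$, and consider three cases.

Suppose that $\alpha$ has at most $\omega$ non-zero coordinates. Up to scaling, $\alpha$ is determined by its support $S$ and a subset of $\{\pm1\}^S$, so there are $O(k^\omega)$ candidates. Each is non-negative on all the strings with probability at most $(3/4)^s$.

Suppose that $\alpha$ has more than $\omega$ non-zero coordinates and is orthogonal to more than $\eta k$ further strings. Given the $k-1$ strings that determine $\alpha$, each other string is orthogonal to it with probability at most $\omega^{-1/2}$ \cite{Erd45}. This case has probability at most $4^s\omega^{-\eta k/2}$, which tends to $0$ for large $\omega$.

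Finally, suppose that $\alpha$ is orthogonal to at most $\eta k$ further strings. Perturb $\alpha$ slightly so that it is positive on the $k-1$ independent strings and non-zero on all strings. It is then negative on at most $\eta k$ strings, and negating those puts all strings in an open half-space. This case has probability at most $W\sum_{j\le\eta k}\binom sj$, which tends to $0$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
For $c<2$, combine Lemma~\ref{lem:randmaj} with Theorem~\ref{thm:AHM}. For $c>2$, Lemmas~\ref{lem:randlattice} and~\ref{lem:randmaj} show that with high probability $A$ is nondegenerate and $D(A)=\Z^k$. By Lemma~\ref{lem:full}, it then has no ranking rule modulo any odd number.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Majorities and parities do not explain all useful promises. Once ranking rules are added, the list is complete for singleton BLP+AIP combined with the basic SDP.

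The main open problem is whether the list is complete for polynomial time: is every nondegenerate predicate without a ranking rule promise-useless, assuming $\mathrm{P}\ne\mathrm{NP}$? By Theorem~\ref{thm:random}, this would place the true threshold for random predicates at $2k$ accepted strings. We have not been able to prove it, even when $D(A)=\Z^k$.

A more modest question is whether higher levels of the affine hierarchies give further useful predicates. They are known to be stronger than singleton BLP+AIP for some CSPs on larger domains \cite{BHZ26}, and our lower bound does not cover them.

It would also be interesting to find the smallest arity of a nondegenerate useful predicate. By \cite{AHM26} and Theorem~\ref{thm:examples}, it lies between $5$ and $81$ unless $\mathrm{P}=\mathrm{NP}$.

\end{document}
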